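# The exact region of Spearman's rho, Spearman's footrule and Blomqvist's beta, and its extension to convex costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all triples $(\beta,\phi,\rho)$ of Blomqvist's beta, Spearman's footrule and Spearman's rho that a bivariate copula can attain. More generally, for every continuously differentiable convex function $c$, we find the exact range of $\mathbb E\,c(|U-V|)$ over all couplings of two uniform variables with prescribed $\beta$ and $\phi$. The known sharp upper bound for $\rho$ in terms of $\phi$ is the quadratic case of the single slice $\beta=1$.

## 1. Known results

For a copula $C$ and $(U,V)\sim C$, put $D=2|U-V|\in[0,2]$. Then
$$\rho=1-\tfrac32\,\mathbb E D^2,\qquad \phi=1-\tfrac32\,\mathbb E D,\qquad \beta=4C(\tfrac12,\tfrac12)-1 .$$

Kokol Bukovšek and Stopar [1] proved
$$\tfrac{2\sqrt3}{9}(1+2\phi)^{3/2}-1\le\rho\le 1-\tfrac23(1-\phi)^2$$
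and showed that the lower bound is sharp. Tschimpke, Schreyer and Trutschnig [2] enlarged the set of points known to be attained. Ansari and Rockel [3] then found the sharp upper bound and its unique extremal copula. If $r=\frac{1-\phi}3\in[\frac1{2N+2},\frac1{2N}]$ and $e$ is an endpoint of this interval nearest to $r$, their bound is
$$\rho\le 1-6e(2r-e)-\frac{4|r-e|^{3/2}}{\sqrt{N(N+1)}}.\tag{1}$$

The $(\beta,\phi)$-region is given in [4], and the $(\beta,\rho)$-region in [5, Exercise 5.17]. With [6], all pairwise regions among $\beta,\phi,\rho$, Gini's $\gamma$ and Kendall's $\tau$ are known. Three-dimensional regions are known for $(\beta,\phi,\gamma)$ [7], $(\phi,\gamma,\tau)$ [8] and $(\beta,\phi,\tau)$ [9]. To my knowledge, no region of three of these five coefficients that includes $\rho$ has been determined, and no analogue of (1) is known for general convex costs. This paper supplies both.

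We use transport potentials, as in [3]. Our minimizers are diagonal copulas [10], whose relevance to this problem was observed in [1]. The proofs do not use any of the results quoted above.

## 2. New results

Write $y_\pm=\max(\pm y,0)$ and
$$A=\frac{1+\beta}4\in[0,\tfrac12],\qquad B=1-A,\qquad w=B-A,\qquad j=\lfloor B/w\rfloor ,$$
with $j=\infty$ if $w=0$. Let $\mathcal C_A$ be the compact convex set of copulas with $C(\frac12,\frac12)=A$. If $A,w>0$, then $\frac1{2j+1}<w\le\frac1{2j-1}$ and, with $A/0=\infty$,
$$\frac Aj<w\le\frac Bj,\qquad \frac Ak\le\frac1{2k}\le\frac Bk\le\frac1{2k-1}\le\frac A{k-1}\quad(1\le k\le j).\tag{2}$$

Let $\mu_A$ be the measure on $[0,1]^2$ obtained by adding the following constant densities on rectangles, where $k$ runs over positive integers.

| Row | Rectangle | Density | Range |
|---|---|---|---|
| R1 | $[\frac A{k+1},\frac Ak]^2$ | $2k(k+1)$ | $k\ge j$ |
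| R2 | $[\frac B{k+1},\frac Ak]^2$ | $2k(k+1)$ | $k<j$ |
| R3 | $[\frac Ak,\frac Bk]^2$ | $2k(k-1)$ | $k\le j$ |
| R4 | $[\frac Ak,\frac1{2k}]\times[\max(w,\frac Ak),\frac Bk]$ | $4k$ | $k\le j$ |
| R5 | $[\frac1{2k+1},\frac Ak]\times[\frac Ak,\frac1{2k}]$ | $4k(2k+1)$ | $k<j$ |
| R6 | $[\frac1{2k},\frac Bk]\times[\frac Bk,\frac1{2k-1}]$ | $4k(2k-1)$ | $k\le j$ |

In each row, the $k$th rectangle has side lengths and mass $O(k^{-2})$, uniformly in $A$.

**Theorem 1.** A triple $(\beta,\phi,\rho)$ is attained by a copula if and only if
$$-1\le\beta\le1,\qquad \tfrac3{16}(1+\beta)^2-\tfrac12\le\phi\le1-\tfrac38(1-\beta)^2,\qquad \underline\rho\le\rho\le\overline\rho .$$
Here
$$\underline\rho=\begin{cases}-1+\frac3{16}(1+\beta)^3+\frac12\left(\frac23(1+2\phi)-\frac14(1+\beta)^2\right)^{3/2},&1+2\phi\le\frac34(1+\beta)^2,\\[2mm] -1+\frac1{16}(1+\beta)^3+\dfrac{(1+2\phi)^2}{3(1+\beta)},&1+2\phi>\frac34(1+\beta)^2,\end{cases}$$
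and
$$\overline\rho=1-\frac32\Big(w^3+\int_{a+b\le z}(a+b)\,d\mu_A(a,b)\Big),$$
where $z$ is any solution of $\mu_A\{a+b\le z\}=\frac23(1-\phi)-w^2$.

The equation for $z$ is piecewise quadratic. Both bounds are stronger than what the pairwise regions give. For example, at $\beta=0$ and $\phi=\frac14$, the pairwise regions allow $\rho\in[\frac1{\sqrt2}-1,\frac58]$, while the exact range is $[-\frac3{16},\frac{19}{32}]$. By contrast, the $(\beta,\phi,\tau)$-region is determined by its pairwise projections [9].

Theorem 1 is the quadratic case of the next result.

**Theorem 2.** Let $c\in C^1[0,2]$ be convex, and put $Z(a,b)=\frac12(c'(a)+c'(b))$.

(i) For every $A\in[0,\frac12]$,
$$v(A):=\min_{C\in\mathcal C_A}\mathbb E\,c(D)=2A\,c(0)+w\,c(w)-\int Z_-\,d\mu_A.\tag{3}$$

(ii) The values of $\mathbb ED$ on $\mathcal C_A$ fill $[w^2,1-2A^2]$. Given $\mathbb ED=m$ in this interval, the values of $\mathbb E\,c(D)$ on $\mathcal C_A$ fill the closed interval from
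$$2A\,c(0)+w\,c(w)+\min\Big\{\int_S Z\,d\mu_A:\ \mu_A(S)=m-w^2\Big\}\tag{4}$$
to $\mathbb E\,c(D^*)$. The law of $D^*$ does not depend on $c$:

- **Case I, $m<1-4A^2$.** It has an atom $2A$ at $0$ and density $\frac12$ on $[0,y]\cup[y+4A,2]$, where $y=\frac{1-4A^2-m}{2A}$.
- **Case II, $m\ge1-4A^2$.** It has an atom $y$ at $0$, density $1$ on $[y,2A]$ and density $\frac12$ on $[4A,2]$, where $y=\sqrt{2(1-2A^2-m)}$.

The slice $A=\frac12$ solves the problem in which $\beta$ is not prescribed.

**Corollary 3.** Let $c\in C^1[0,1]$ be convex and let $r\in I_N=[\frac1{2N+2},\frac1{2N}]$. Over all copulas with $\mathbb E|U-V|=r$,
$$\min\mathbb E\,c(|U-V|)=c\big(\tfrac1{2N+2}\big)+N(N+1)\min_S\iint_S\big(c'(a)+c'(b)\big)\,da\,db,$$
where $S$ ranges over the measurable subsets of $I_N^2$ of area $\big(r-\frac1{2N+2}\big)\big/\big(2N(N+1)\big)$.

For $c(y)=y^p$ with $p>1$, the optimal $S$ is a sublevel set of $a^{p-1}+b^{p-1}$. This gives the sharp lower bound for every such moment of $|U-V|$ in terms of the footrule. For $p=2$, the set $S$ is a corner triangle or the complement of one, and we recover (1).

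Section 3 constructs a minimizer for (3) and finds $v'(A)$. Section 4 integrates this derivative. Section 5 proves the remaining statements.

## 3. The minimizing copula

Call $c$ *regular* if it is defined on $[0,3]$, its derivative $c'$ is Lipschitz and strictly increasing, and $c'(3)=-c'(0)$.

It suffices to prove (3) for regular costs. Given a general $c$, interpolate $c'$ linearly between the multiples of $1/n$ and add $y/n-M(1-ny)_+$, where $M$ is a large constant. Continue linearly on $[2,3]$ to meet the endpoint condition. This defines regular costs $c_n$ with $c_n(0)=c(0)$ and $c_n'\to c'$ boundedly and pointwise on $(0,2]$. Both sides of (3) pass to the limit.

In Sections 3 and 4, $c$ is regular. The equation
$$c'(a)+c'(\iota(a))=0$$
then defines a continuous decreasing involution $\iota$ of $[0,3]$.

### 3.1. A transport inequality

For a copula, let $F$ and $G$ be the distribution functions of $X=2\min(U,V)$ and $Y=2\max(U,V)$. Then
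$$D=Y-X,\qquad F(x)+G(x)=x\quad(0\le x\le2),\qquad G(1)=C(\tfrac12,\tfrac12).$$
Conversely, every pair $0\le X\le Y\le2$ with $F(x)+G(x)=x$ comes from a copula: put $X/2$ and $Y/2$ in uniformly random order. Call such pairs *admissible*.

Let $\sigma$ be the continuous distribution function of a bounded real random variable $\Theta$. Put
$$x(u)=\sigma(u-1)+\sigma(u),\qquad \ell(u)=x(u+1)-x(u),\qquad \xi(u)=c'(\ell(u-1))+c'(\ell(u)).$$

**Lemma 4.** The pair $(X,Y)=(x(\Theta),x(\Theta+1))$ is admissible, with $F(x(u))=\sigma(u)$ and $G(x(u))=\sigma(u-1)$. Every admissible pair $(\tilde X,\tilde Y)$ satisfies
$$\mathbb E\,c(\tilde Y-\tilde X)-\mathbb E\,c(Y-X)\ge\int_{\mathbb R}\xi(u)\,(\tilde F-F)(x(u))\,dx(u).\tag{5}$$

*Proof.* Both $\sigma(u)$ and $\sigma(u-1)$ are constant on every interval on which $x$ is constant. This gives the formulas for $F$ and $G$, and hence admissibility.

Define Lipschitz functions $f,g$ on $[0,2]$ by
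$$f(x(u))=-\int_{-\infty}^u c'(\ell(r))\,dx(r),\qquad g(x(u))=c(0)+\int_{-\infty}^u c'(\ell(r-1))\,dx(r).$$
The chain rule gives $f(x(u))+g(x(u+1))=c(\ell(u))$, so $c(Y-X)=f(X)+g(Y)$.

For $p=x(u)\le q=x(u'+1)$, we have
$$c(q-p)-f(p)-g(q)=\int_u^{u'}\big[c'(x(r+1)-x(u))-c'(x(r+1)-x(r))\big]\,dx(r+1).$$
The bracket is nonnegative for $r\ge u$ and nonpositive for $r\le u$, so this oriented integral is nonnegative. Since $\tilde G-G=F-\tilde F$, the left side of (5) is at least
$$\int(f-g)\,d(\tilde F-F)=\int(\tilde F-F)\,d(g-f).$$
This is the right side of (5). ∎

We will choose $\sigma$ so that $\xi$ vanishes except where $F$ meets one of its constraints. The equation $\xi=0$ says that consecutive gaps $\ell$ alternate between two values $a$ and $\iota(a)$. The next lemma provides a recursion with this property.

### 3.2. A monotone recursion

For $p,q\in[0,1]$, define
$$\alpha(p,q)=\max_{k\ge1}\ \min\{p/k,\ \iota(q/k)\}.$$
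The $k$th term lies in $[0,1/k]$. Hence the maximum exists and $\alpha$ is continuous.

**Lemma 5.**

(a) We have $\min\{p,\iota(1)\}\le\alpha(p,q)\le p$. The function $\alpha$ is nondecreasing in $p$ and nonincreasing in $q$. The function $p-\alpha(p,q)$ is nondecreasing in both variables.

(b) For $a\in(0,3)$ and $b=\iota(a)$,
$$\begin{aligned}\alpha(p,q)>a&\iff p>ka\text{ and }q<kb\text{ for some integer }k\ge1,\\ \alpha(p,q)<a&\iff p<(k+1)a\text{ and }q>kb\text{ for some integer }k\ge0,\end{aligned}$$
where the second line assumes $q>0$.

(c) Let $p>0$, $a=\alpha(p,q)$ and $b=\iota(a)$. If $a=p$, then $q\le b$. If $a<p$, then $\alpha(q,p-a)=b$.

*Proof.* Part (a) and the first line of (b) follow from the definition. Also, $\alpha(p,q)<a$ means that every $i\ge1$ satisfies $p<ia$ or $q>ib$. Taking $k=\lfloor p/a\rfloor$ gives the condition in the second line, and the converse is immediate.

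For (c), there is a $k\ge1$ with $p\ge ka$ and $q\le kb$. If $a=p$, then $k=1$, so $q\le b$.

Now let $a<p$. If $\alpha(q,p-a)>b$, then (b) gives an integer $i$ with $q>ib$ and $p<(i+1)a$. This forces $i<k<i+1$, which is impossible. If $\alpha(q,p-a)<b$, then (b) gives an $i\ge0$ with $q<(i+1)b$ and $p>(i+1)a$. This forces $\alpha(p,q)>a$, which is also impossible. ∎

Fix $0<A<\frac12$. On $[0,1]^2$, define
$$\alpha_A(p,q)=\max\{\alpha(p,q),\,p-A\},\qquad \Psi(s,t)=t-\alpha_A(t,s)=\min\{A,\ t-\alpha(t,s)\}.$$
The function $\Psi$ is continuous and nondecreasing in both variables. It satisfies $0\le\Psi(s,t)\le(t-\iota(1))_+$, where $\iota(1)>0$.

A *seed* $(s_0,s_1)=(s,t)$ generates a two-sided sequence by
$$s_{i-1}=\Psi(s_i,s_{i+1})\quad(i\le0),\qquad 1-s_{i+1}=\Psi(1-s_i,1-s_{i-1})\quad(i\ge1).\tag{6}$$
Each $s_i$ is continuous and nondecreasing in both coordinates of the seed. Uniformly in the seed, $s_i=0$ for all sufficiently negative $i$ and $s_i=1$ for all sufficiently large $i$.

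Put $\ell_i=s_{i+1}-s_{i-1}$ and $\xi_i=c'(\ell_{i-1})+c'(\ell_i)$. Then $\xi_1$ equals
$$\Xi(s,t):=c'(\alpha_A(t,s))+c'(\alpha_A(1-s,1-t)).$$
The function $\Xi$ is continuous, nonincreasing in $s$ and nondecreasing in $t$.

### 3.3. Construction of $\sigma$

The function $t+\Psi(\frac12,t)$ is at most $1$ at $t=B$ and at least $1$ at $t=1$. Choose $t^*\in[B,1]$ at which it equals $1$. Induction in (6) shows that, for all $i$,
$$s_{1-i}=1-s_i\ \text{ for the seed }(A,B),\qquad s_{-i}=1-s_i\ \text{ for the seed }(\tfrac12,t^*).\tag{7}$$

We join these two seeds by a path in $R=[A,\frac12]\times[B,t^*]$. On each nonempty segment $R\cap\{s+t=r\}$, choose the point with smallest $t$ at which $\Xi\ge0$. If there is no such point, choose the point with largest $t$.

No two chosen points $(s,t)$ and $(s',t')$ satisfy $s'>s$ and $t'<t$. Otherwise $(s',t')$ is not the highest point of its segment, so $\Xi(s',t')\ge0$. Then $(s+\varepsilon,t-\varepsilon)\in R$ and $\Xi(s+\varepsilon,t-\varepsilon)\ge0$ for small $\varepsilon>0$, contradicting the choice of $(s,t)$.

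Thus both coordinates are nondecreasing in $r$. As their sum is $r$, they are also continuous. Reparametrize this path linearly by $\theta\in[0,\frac12]$, and let $s_i(\theta)$ be the sequences it generates. Define
$$\sigma(i+\theta)=s_i(\theta),\qquad \sigma(1-i-\theta)=1-s_i(\theta)\qquad(i\in\mathbb Z,\ 0\le\theta\le\tfrac12).$$
By (7), the two definitions agree at integers and half-integers. So $\sigma$ is the continuous distribution function of a bounded variable. In particular, each sequence $s_i(\theta)$ is nondecreasing in $i$. Moreover,
$$\sigma(0)=A,\qquad \sigma(1)=B,\qquad x(2-u)=2-x(u),\qquad \xi(2-u)=\xi(u).$$
Since $G(1)=G(x(1))=A$, Lemma 4 yields a copula $C_\sigma\in\mathcal C_A$.

**Lemma 6.** For $u\ge1$,
$$\xi(u)>0\Rightarrow\sigma(u)=B,\qquad \xi(u)<0\Rightarrow\big[\sigma(u)=1\big]\text{ or }\big[u\le\tfrac32\text{ and }\sigma(u-1)=A\big].$$

*Proof.* We first show that, along the path and for $i\le0$,
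$$\xi_i>0\Rightarrow s_{i-1}=A,\qquad \xi_i<0\Rightarrow s_{i-1}=0.\tag{8}$$
Let $p=s_{i+1}$ and $q=s_i$. If $p=0$, then $s_{i-1}=0$ and $\xi_i=2c'(0)<0$. Otherwise put $a=\alpha(p,q)$ and $b=\iota(a)$, and apply Lemma 5(c).

- If $s_{i-1}=0$, then $\ell_i=p=a$ and $\ell_{i-1}\le q\le b$. Hence $\xi_i\le0$.
- If $s_{i-1}>0$, then $a<p$, $\ell_i\ge a$, and $\ell_{i-1}\ge\alpha(q,s_{i-1})\ge\alpha(q,p-a)=b$. Hence $\xi_i\ge0$.
- If $0<s_{i-1}<A$, then also $s_{i-2}<A$. The truncation at $A$ is inactive in both steps, so $\ell_i=a$, $\ell_{i-1}=b$ and $\xi_i=0$.

This proves (8). The same argument applies to the reflected sequence $(1-s_{1-i})_i$, which also satisfies (6). By the symmetry of $\sigma$, the two statements together give
$$\xi(u)>0\Rightarrow\sigma(u)=B,\qquad \xi(u)<0\Rightarrow\sigma(u)=1\qquad(u\ge\tfrac32).$$
At $u=\frac32$, this says that $\Xi(\frac12,t^*)>0$ forces $t^*=B$, and $\Xi(\frac12,t^*)<0$ forces $t^*=1$.

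For $1\le u\le\frac32$, we have $\xi(u)=\Xi(s,t)$, where $(s,t)=(\sigma(u-1),\sigma(u))$ is a chosen point.

If $\Xi(s,t)>0$, this point is the lowest on its segment, so $t=B$ or $s=\frac12$. In the latter case $\Xi(\frac12,t^*)>0$, so again $t=B$.

If $\Xi(s,t)<0$, it is the highest point, so $s=A$ or $t=t^*$. In the latter case $\Xi(\frac12,t^*)<0$, so $t=1$. ∎

### 3.4. Optimality

**Proposition 7.** The copula $C_\sigma$ attains $v(A)$. Moreover, $-2\lambda$ is a subgradient of $v$ at $A$, where
$$\lambda=\int_A^B\Xi(s,B)_+\,ds-\int_B^1\Xi(A,t)_-\,dt.\tag{9}$$

*Proof.* Take any $\tilde A\in[0,\frac12]$ and any copula in $\mathcal C_{\tilde A}$. Replace its pair $(\tilde X,\tilde Y)$ by the equal mixture with $(2-\tilde Y,2-\tilde X)$. This preserves $\tilde A$ and the law of $\tilde D$, and it makes $\tilde F-F$ symmetric about $1$. The integral in (5) is then twice the integral over $u\ge1$.

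For $u\ge1$ we have $x(u)\ge1$, and Lemma 6 gives the following at the point $x(u)$.

- If $\xi(u)>0$, then $F=B$ and $\tilde F\ge1-\tilde A$. Thus $\tilde F-F\ge A-\tilde A$.
- If $\xi(u)<0$ and $\sigma(u)<1$, then $G=A$ and $\tilde G\ge\tilde A$. Thus $\tilde F-F\le A-\tilde A$.
- If $\sigma(u)=1$, then $\xi(u)\le0$ and $\tilde F-F\le0$.

Consequently,
$$\mathbb E\,c(\tilde D)\ge\mathbb E\,c(D)+2\lambda_0(A-\tilde A),\qquad \lambda_0=\int_{\{u\ge1,\ \sigma(u)<1\}}\xi(u)\,dx(u).$$
Taking $\tilde A=A$ proves optimality. It remains to show that $\lambda_0=\lambda$.

*The negative part.* Let $(A,t_1)$ be the last point of the path with first coordinate $A$. By Lemma 6, the integral of $\xi_-$ in $\lambda_0$ is $\int_B^{t_1}\Xi(A,t)_-\,dt$. If $t_1<1$, then $\Xi\ge0$ on the path just after $(A,t_1)$. Continuity and monotonicity give $\Xi(A,t)\ge0$ for $t\ge t_1$. So the upper limit can be replaced by $1$.

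*The positive part.* Let $u_1=\max\{u:\sigma(u)=B\}$ and $u_2=\min\{u_1,2\}$. Only $[1,u_2]$ contributes, because $x$ is constant on $[u_2,u_1]$. We claim that
$$\xi(u)=\Xi(\sigma(u-1),B)\qquad(1\le u\le u_2).$$
This is clear for $u\le\frac32$. For $u=2-\theta>\frac32$, the sequence at $\theta$ has $(s_{-1},s_0,s_1)=(A,s,B)$, where $s\le\frac12$ and $\sigma(u-1)=1-s$. Then $w\le\alpha_A(B,1-s)\le\alpha_A(B,s)=w$, and so
$$\xi(u)=\xi_0(\theta)=c'(w)+c'(\alpha_A(s,A))=\Xi(1-s,B).$$

The integral of $\xi_+$ is therefore $\int_A^{\sigma(u_2-1)}\Xi(s,B)_+\,ds$. If its upper limit is less than $B$, then $u_2=u_1$, and $\xi(u_1)\le0$ by Lemma 6 and continuity. Since $\Xi(\cdot,B)$ is nonincreasing, the upper limit can be replaced by $B$. ∎

## 4. Proof of Theorem 2(i)

Put $\kappa(a,b)=(c'(a)+c'(b))_-$ and $I(A)=\int\kappa\,d\mu_A$. We must show
$$v(A)=2A\,c(0)+w\,c(w)-\tfrac12I(A).\tag{10}$$

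### Step 1. Reduction to derivatives

The function $v$ is convex by mixing and lower semicontinuous by compactness. Hence it is continuous on $[0,\frac12]$.

The function $I$ is also continuous. The index changes from $j$ to $j+1$ at $w=\frac1{2j+1}=\frac Aj=\frac B{j+1}$. There, R1 with $k=j$ coincides with R3 with $k=j+1$, and all other new rectangles are degenerate. Continuity at the remaining points, including $A=\frac12$, follows from the uniform mass bound $O(k^{-2})$.

At $A=0$, the variables $X$ and $Y$ are uniform on $[0,1]$ and $[1,2]$. Jensen's inequality gives $v(0)=c(1)$, attained by $Y=X+1$. Since $\mu_0=0$, equation (10) holds at $A=0$.

It now suffices to compare derivatives on each interval $\frac1{2j+1}<w<\frac1{2j-1}$. By Proposition 7, $v'=-2\lambda$ almost everywhere. So it is enough to show that $I$ is $C^1$ on these intervals and that
$$\lambda=w\,c'(w)+c(w)-c(0)+\tfrac14I'(A).\tag{11}$$

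### Step 2. Evaluation of $\lambda$

Let $\nu=dc'$. This is a finite, nonatomic, $\iota$-invariant measure on $[0,3]$. For $p,q\in[0,3]$,
$$(c'(p)+c'(q))_+=\nu\{a:p>a,\ q>\iota(a)\},\qquad \kappa(p,q)=\nu\{a:p<\iota(a),\ q<a\}.\tag{12}$$
Writing $b=\iota(a)$, equation (9) becomes $\lambda=\int(L^+-L^-)\,d\nu(a)$, where $L^+$ and $L^-$ are the lengths of
$$\{s\in[A,B]:\alpha_A(B,s)>a,\ \alpha_A(1-s,A)>b\}$$
and
$$\{t\in[B,1):\alpha_A(t,A)<b,\ \alpha_A(B,1-t)<a\}.$$

Discard the countably many $a$ equal to $0$, $3$, $w$, $A/i$ or $B/i$. Put $k=\lfloor B/a\rfloor$ and $n=\lceil A/a\rceil$. Lemma 5(b) gives
$$\begin{aligned}
\alpha_A(B,s)>a&\iff a<w\ \text{ or }\ s<kb,\\
\alpha_A(1-s,A)>b&\iff s<\max\{B-b,\ 1-nb\},\\
\alpha_A(t,A)<b&\iff t<\min\{A+b,\ nb\},\\
\alpha_A(B,1-t)<a&\iff a>w\ \text{ and }\ t<1-kb.
\end{aligned}$$
Define
$$\begin{aligned}
S_i(b)&=\min\{w,\ b,\ (ib-A)_+\},\\
T_{2i}(b)&=\min\{ib-A,\ B-ib\}_+,\\
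T_{2i+1}(b)&=\min\{(i+1)b-B,\ A-ib\}_+ .
\end{aligned}$$

If $a<w$, then $L^-=0$ and $L^+=w-S_n(b)$.

If $a>w$, then $n\in\{k,k+1\}$ and
$$L^+=\min\{w,\ kb-A,\ \max(w-b,B-nb)\}_+,\qquad L^-=\min\{b-w,\ nb-B,\ A-kb\}_+ .$$

- Suppose $n=k$, that is, $\frac Ak<a<\frac Bk$. The last two entries of $L^-$ sum to $-w$, so $L^-=0$. Since $kw<B$, we have $(k-1)w<A$. Thus $w-b>0$ implies $w-b<B-kb$, and so $L^+=T_{2k}(b)$.
- Suppose $n=k+1$, that is, $\frac B{k+1}<a<\frac Ak$. If $kb>A$, then $b>a$, so $b>w$ and $nb>B$. Hence $L^+=0$. The first entry of $L^-$ is the sum of the other two, so $L^-=T_{2k+1}(b)$.

By the invariance of $\nu$ and the condition $c'(3)=-c'(0)$,
$$\int\big(w\mathbf 1_{a<w}-\min\{\iota(a),w\}\big)\,d\nu(a)=w\,c'(w)+c(w)-c(0).$$
Therefore
$$\lambda=w\,c'(w)+c(w)-c(0)+\int H(a,\iota(a))\,d\nu(a),$$
where
$$H(a,b)=\min\{b,w\}+\begin{cases}-S_k(b),&a<w,\ \ \frac Ak<a<\frac A{k-1},\\ T_{2k}(b),&a>w,\ \ \frac Ak<a<\frac Bk,\\ -T_{2k+1}(b),&a>w,\ \ \frac B{k+1}<a<\frac Ak.\end{cases}$$

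For fixed $b>0$, $H(\cdot,b)$ is a step function that vanishes near $0$. Its jumps $J_z(b)$ at the points $a=z$ are
$$\begin{aligned}J_{A/k}&=S_{k+1}-S_k\quad(k\ge j),&\qquad J_w&=S_j+T_{2j},\\ J_{A/k}&=T_{2k}+T_{2k+1}\quad(k<j),&\qquad J_{B/k}&=-T_{2k-1}-T_{2k}\quad(k\le j).\end{aligned}$$
Each $J_z$ is Lipschitz and vanishes at $0$. By (12) and Fubini's theorem,
$$\int_{a>z}J_z(\iota(a))\,d\nu(a)=\int J_z'(b)\,\kappa(z,b)\,db.$$
All but finitely many $J_z$ are nonnegative, so we may sum over $z$:
$$\lambda=w\,c'(w)+c(w)-c(0)+\sum_z\int J_z'(b)\,\kappa(z,b)\,db.\tag{13}$$

### Step 3. Evaluation of $I'$

The moving sides of the rectangles lie at coordinates $z=A/k$, $B/k$ and $w$. Their velocities $dz/dA$ are $1/k$, $-1/k$ and $-2$. Since $\kappa$ is symmetric, each such side, horizontal or vertical, contributes
$$\pm(\text{density})\cdot\frac{dz}{dA}\int_{\text{side}}\kappa(z,b)\,db$$
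to $I'$. The sign is $+$ at an upper endpoint and $-$ at a lower endpoint.

Row R1 may be differentiated termwise. Since $\kappa$ is Lipschitz, rescaling by $A$ shows that the derivative of its $k$th term is $O(k^{-2})$, uniformly. Regrouping by $z$ changes the $K$th partial sum by $O(1/K)$. Thus $I$ is $C^1$ and
$$\tfrac14I'(A)=\sum_z\int W_z(b)\,\kappa(z,b)\,db,$$
with the following coefficients $W_z$. We write $\langle p,q\rangle$ for the indicator of $(p,q)$.

- For $z=A/k$ with $k>j$, from R1:
$$W_z=(k+1)\langle\tfrac A{k+1},\tfrac Ak\rangle-(k-1)\langle\tfrac Ak,\tfrac A{k-1}\rangle .$$
- For $z=A/j$, from R1, R3 and R4:
$$W_z=(j+1)\langle\tfrac A{j+1},\tfrac Aj\rangle-(j-1)\langle\tfrac Aj,\tfrac Bj\rangle-\langle w,\tfrac Bj\rangle .$$
- For $z=w$, from R4:
$$W_z=2j\langle\tfrac Aj,\tfrac1{2j}\rangle .$$
- For $z=A/k$ with $k<j$, from R2, R3, R4 and R5:
$$W_z=(k+1)\langle\tfrac B{k+1},\tfrac Ak\rangle-k\langle\tfrac Ak,\tfrac Bk\rangle+2k\langle\tfrac Ak,\tfrac1{2k}\rangle-(2k+1)\langle\tfrac1{2k+1},\tfrac Ak\rangle .$$
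- For $z=B/k$ with $k\le j$, from R2, R3, R4 and R6:
$$W_z=(k-1)\big(\langle\tfrac Bk,\tfrac A{k-1}\rangle-\langle\tfrac Ak,\tfrac Bk\rangle\big)-\langle\tfrac Ak,\tfrac1{2k}\rangle+(2k-1)\big(\langle\tfrac1{2k},\tfrac Bk\rangle-\langle\tfrac Bk,\tfrac1{2k-1}\rangle\big).$$

On the other hand, (2) gives, almost everywhere,
$$\begin{aligned}
S_j'&=j\langle\tfrac Aj,\tfrac Bj\rangle,\\
S_k'&=k\langle\tfrac Ak,\tfrac A{k-1}\rangle+\langle\tfrac A{k-1},w\rangle&&(k>j),\\
T_{2k}'&=k\langle\tfrac Ak,\tfrac1{2k}\rangle-k\langle\tfrac1{2k},\tfrac Bk\rangle&&(1\le k\le j),\\
T_{2k+1}'&=(k+1)\langle\tfrac B{k+1},\tfrac1{2k+1}\rangle-k\langle\tfrac1{2k+1},\tfrac Ak\rangle&&(0\le k<j).
\end{aligned}$$
Substitution shows that $W_z=J_z'$ almost everywhere in each of the five cases. So (13) is (11), and Theorem 2(i) follows. ∎

## 5. The remaining proofs

### The range of $\mathbb ED$ and the maximum in Theorem 2(ii)

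Let $P=2U-1$ and $Q=2V-1$. These are uniform on $[-1,1]$, and $D=|P-Q|$. For a copula in $\mathcal C_A$, the event $\Omega=\{PQ<0\}$ has probability $w$. We have $D=|P|+|Q|$ on $\Omega$, and $D=\big||P|-|Q|\big|$ off $\Omega$. Hence, for $t\in[0,2]$,
$$(D-t)_+\le(|P|-\tfrac t2)_++(|Q|-\tfrac t2)_+,\tag{14}$$
$$(D-t)_+\le D-t\mathbf 1_\Omega+(\tfrac t2-|P|)_++(\tfrac t2-|Q|)_+,\tag{15}$$
$$(D-t)_+\le 2A\mathbf 1_\Omega+\big(\big||P|-A\big|-\tfrac t2\big)_++\big(\big||Q|-A\big|-\tfrac t2\big)_+ .\tag{16}$$
The expectations of the right sides depend only on $t$, $A$ and $m=\mathbb ED$. Taking $t=2w$ in (15) gives $m\ge w^2$. Taking $t=0$ in (16) gives $m\le2Aw+A^2+B^2=1-2A^2$.

Fix $m$ in this range, and let $y$ be as in Theorem 2.

*Case I.* Here $0<y\le2w$. Set $Q=P$ if $\frac y2<|P|<\frac y2+2A$, and $Q=-P$ otherwise. Almost surely, (15) is an equality for $t\le y$, and (14) is an equality for $t\ge y+4A$.

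*Case II.* Here $0\le y\le2A$. Set
$$Q=\begin{cases}-P,&|P|\ge2A,\\ P,&\big||P|-A\big|<y/2,\\ 2A\operatorname{sgn}P-P,&\text{otherwise.}\end{cases}$$
Almost surely, (16) is an equality for $y\le t\le2A$, and (14) is an equality for $t\ge4A$.

Both maps preserve the uniform law and give $\mathbb P(\Omega)=w$. They therefore define copulas in $\mathcal C_A$. Their displacement has the stated law of $D^*$, whose mean is $m$.

Now take any copula in $\mathcal C_A$ with $\mathbb ED=m$. The inequality
$$\mathbb E(D-t)_+\le\mathbb E(D^*-t)_+$$
holds at $t=0$ and on the equality ranges just listed. On each remaining interval, its right side is affine and its left side is convex. So it holds on all of $[0,2]$. Since
$$c(x)=c(0)+c'(0)x+\int_0^2(x-t)_+\,dc'(t),$$
we obtain $\mathbb E\,c(D)\le\mathbb E\,c(D^*)$.

### The minimum in Theorem 2(ii)

The set $\{(\mathbb ED,\mathbb E\,c(D)):C\in\mathcal C_A\}$ is compact and convex. Its vertical sections are therefore closed intervals, and its lower boundary is the supremum of its affine minorants. Applying (3) to $c(x)-zx$ shows that the lower boundary at $m$ equals
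$$2A\,c(0)+w\,c(w)+\sup_{z\in\mathbb R}\Big\{z(m-w^2)-\int(z-Z)_+\,d\mu_A\Big\}.$$

If $\mu_A(S)=m-w^2$, the expression in braces is at most $\int_SZ\,d\mu_A$. Equality holds when $\{Z<z\}\subseteq S\subseteq\{Z\le z\}$.

Applying (3) to $c(x)=-x$ shows that $\mu_A$ has total mass $1-2A^2-w^2\ge m-w^2$. Since $\mu_A$ is nonatomic and $Z$ is bounded, such a pair $(z,S)$ exists. This proves (4) and completes the proof of Theorem 2. ∎

### Proof of Theorem 1

Take $c(x)=x^2$ and $m=\frac23(1-\phi)$. The condition $w^2\le m\le1-2A^2$ is the stated range of $\phi$. Since $Z=a+b$, formula (4) gives $\overline\rho$.

In Case I,
$$1-\tfrac32\mathbb E(D^*)^2=-1+\tfrac14\big((y+4A)^3-y^3\big)=-1+4A^3+\frac{3(1-m)^2}{4A}.$$
In Case II,
$$1-\tfrac32\mathbb E(D^*)^2=-1+12A^3+\tfrac12y^3 .$$
Substituting $A=\frac{1+\beta}4$ and $1-m=\frac{1+2\phi}3$ gives $\underline\rho$. ∎

### Proof of Corollary 3

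Extend $c$ affinely to $[0,2]$. The members of $\mathcal C_{1/2}$ are exactly the ordinal sums of two arbitrary copulas $C_1,C_2$ on the two halves of $[0,1]$. For such a sum, $D$ has the law of $|U-V|$ under $\frac12(C_1+C_2)$. So the required minimum is (4) with $A=\frac12$ and $m=r$.

The measure $\mu_{1/2}$ has density $2k(k+1)$ on $I_k^2$ for each $k\ge1$. This square has mass $\frac1{2k}-\frac1{2k+2}$, and the integral of $Z$ over it is $c(\frac1{2k})-c(\frac1{2k+2})$.

Every value of $Z$ on $I_{k+1}^2$ is at most every value on $I_k^2$. Hence an optimal set in (4) consists of all the squares with $k>N$ together with a part of $I_N^2$ of mass $r-\frac1{2N+2}$. The sum over the full squares telescopes, which gives the formula. ∎
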